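\documentclass[11pt,a4paper]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newcommand{\wl}{w_{\ell}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\SV}{\mathcal{L}}

\title{\textbf{A short derivation of the conditioned limit laws for inverted max-stable processes}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Inverted max-stable processes model spatial extremes whose dependence
weakens at high levels. Papastathopoulos and Tawn determined the limit
law of such a process at one site, given a large value at another, when
the spectral measure has an atom, a regularly varying density or a
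$\Gamma$-varying density at its lower end point, the last case including
the Smith model. We give a shorter proof. The exponent of the conditional
survivor function is kept as one positive integral, the second primitive
of the spectral measure. Nothing then cancels, first-order asymptotics
suffice, and one telescoping sum treats both classes of density. The
argument needs no smoothness assumptions and gives a sharper rate of
convergence for the Smith model. It also identifies and repairs two
oversights in the original statements.
\end{abstract}

\section{Introduction}

In many environmental data sets, the more severe an event is, the more
localised it tends to be. Max-stable processes cannot reproduce this
behaviour, and \citet{WT12} proposed inverted max-stable processes as an
alternative. These are the reciprocals of max-stable processes with unit
Fr\'echet margins, so their own margins are unit exponential.

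Let $(X,Y)$ be the values of such a process at two sites. The conditioned
approach of \citet{HT04} and \citet{HR07} seeks functions $a$ and $b>0$
and a non-degenerate distribution function $G$ for which
\begin{equation}
\lim_{u\to\infty}\Pr\left\{X-u>x,\ \frac{Y-a(X)}{b(X)}\le z \,\Big|\, X>u\right\}
=e^{-x}G(z)
\label{eq:limit}
\end{equation}
for all $x>0$ and all continuity points $z$ of $G$. In applications the
norming functions are taken from the canonical family $a(x)=\alpha x$,
$b(x)=x^\beta$.

The main result of \citet{PT}, henceforth PT, derives $a$, $b$ and $G$
from the behaviour of the spectral measure at its lower end point. An
atom leads to an exponential tail for $G$, and a regularly varying
density to a Weibull law. The Smith model and a second family of
$\Gamma$-varying densities lead to reverted Gumbel laws, with norming
functions outside the canonical family. The result is stated in five
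parts, Propositions~1--4 and Corollary~1. We prove all five under the
same numbers, referring throughout to the arXiv text of PT.

We know of no proof other than the original one. \citet{PSTB17} and
\citet{WT22} quote the limits from PT. \citet{NW22} obtain
$\lim a(x)/x$ and the index of regular variation of $b$ from the local
behaviour of a gauge function. For inverted max-stable distributions this
is essentially the function that we study, but they assume that the
conditioned limit exists.

PT write the exponent of the conditional survivor function as a
difference of two terms and approximate each separately. Under
$\Gamma$-variation the leading terms cancel. They therefore develop a
higher-order expansion, which requires an infinitely differentiable
function, a further limit condition on its derivative, two theorems of
\citet{dH70} and repeated integration by parts. For the Smith model a
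similar cancellation occurs between two Mills ratios, and is followed by
three separate expansions.

We carry out the subtraction exactly, before approximating. What remains
is the spectral density integrated twice, and each integration
asymptotically multiplies the integrand by a known factor. The
higher-order expansion and its hypotheses are then unnecessary, and the
Smith model reduces to one elementary integral and one expansion. The
ingredients are classical and are credited where they appear; our
contribution is this way of combining them. The only theorem on regular
variation that we use without proof is the uniform convergence theorem.

Two of the original assertions need amending. The equivalences in part
$(i)$ of Propositions~1 and~3 of PT omit a term that matters along some
paths, though it does not affect any limit law
(Remark~\ref{rem:paths}). The location function in their Proposition~4
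gives the stated limit only for $\gamma<1$ (Remark~\ref{rem:gamma}). Our
statements hold for all paths and all parameter values, and they reduce
to those of PT whenever the latter are true.

Section~\ref{sec:models} gives the exact conditional distribution.
Section~\ref{sec:reps} contains the limit laws, and
Section~\ref{sec:spatial} notes their scope for spatial processes. The
proofs are collected in the Appendix.

\section{Bivariate inverted max-stable distributions}
\label{sec:models}

\subsection{The spectral measure and its primitives}

A spectral measure is a measure $H$ on $[0,1]$ with total mass $2$ and
$\int w\dd H(w)=1$. The associated inverted max-stable distribution is
given by
\begin{equation}
\Pr(X>x,Y>y)=\exp\{-V(1/x,1/y)\},\qquad
V(1/x,1/y)=\int_{[0,1]}\max\{wx,(1-w)y\}\dd H(w).
\label{eq:ims}
\end{equation}
Let $\wl$ be the lower end point of the support of $H$ and put
$m=H(\{\wl\})$. We exclude perfect dependence, so that $\wl<1/2$ and
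hence $\wl m<1$. When we refer to a spectral density $h$, we require only
that $H$ has density $h$ on some interval $(\wl,\wl+\eta)$. Define
\[
K(w)=H([0,w]),\qquad J(w)=\int_0^wK(v)\dd v=\int_{[0,w]}(w-v)\dd H(v).
\]
Then $1-w+J(w)$ is the dependence function of \citet{P81}; see
\citet[Chapter~8]{BGST04}. Throughout we write
\[
c=\frac{y}{x+y},\qquad \eps=c-\wl .
\]
The notation $c\downarrow\wl$ means that $y=y(x)$ is chosen so that
$\eps>0$ and $\eps\to0$ as $x\to\infty$.

\subsection{The conditional survivor function}

\begin{lemma}
\label{le:exact}
For every spectral measure, and for $x>0$ and $y\ge0$,
\begin{equation}
\Pr(Y>y\mid X=x)=\{1-cK(c)+J(c)\}\exp\{-(x+y)J(c)\}.
\label{eq:exact}
\end{equation}
If $m=0$, $x\to\infty$ and $c\downarrow\wl$, then $cK(c)\to0$ and
\begin{equation}
-\log\Pr(Y>y\mid X=x)\sim(x+y)J(c)+cK(c).
\label{eq:twoterm}
\end{equation}
\end{lemma}

Formula~\eqref{eq:exact} is the known Markov kernel of an extreme value
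copula \citep{TSF16,DT24}, written in terms of $J$ and $K$. As a function
of $y/x$, its exponential factor is the $x$th power of a fixed survivor
function. This explains why the limit laws for sample minima appear
below.

Given $X>u$, the excess $X-u$ is unit exponential. The probability
in~\eqref{eq:limit} therefore equals
\begin{equation}
\int_x^\infty e^{-v}\Pr\{Y\le a(u+v)+b(u+v)z\mid X=u+v\}\dd v .
\label{eq:mix}
\end{equation}
By dominated convergence, as is well known \citep{HT04,RZ14},
limit~\eqref{eq:limit} follows once we show that
\begin{equation}
\Pr\{Y>a(x)+b(x)z\mid X=x\}\to1-G(z)\qquad\text{as }x\to\infty.
\label{eq:kernel}
\end{equation}
The norming functions need only be defined for large $x$.

\section{Conditional representations}
\label{sec:reps}

\subsection{Known results on integration}

A positive measurable function $g$ is regularly varying at $0$ with index
$t$, written $g\in R_t(0^+)$, if $g(vs)/g(s)\to v^t$ as $s\downarrow0$
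for every $v>0$. The uniform convergence theorem states that this
convergence is uniform for $v$ in compact subsets of $(0,\infty)$
\citep[Theorem~1.5.2]{BGT87}. Following \citet{dH70}, a function $g$ that
is positive and non-decreasing near $0$ is $\Gamma$-varying with
auxiliary function $f>0$, written $g\in\Gamma_f(0^+)$, if
\[
g\{s+vf(s)\}/g(s)\to e^v\qquad\text{as $s\downarrow0$, for every }v\in\mathbb{R}.
\]
Implicit here is that $s+vf(s)>0$ for small $s$, so that $f(s)=o(s)$.

\begin{lemma}
\label{le:int}
Write $Ig(s)=\int_0^sg(v)\dd v$ and let $s\downarrow0$.

\noindent $(i)$ If $g\in R_t(0^+)$ with $t>-1$, then
$Ig(s)\sim sg(s)/(t+1)$ and $Ig\in R_{t+1}(0^+)$.

\noindent $(ii)$ If $g\in\Gamma_f(0^+)$, then $Ig(s)\sim f(s)g(s)$ and
$Ig\in\Gamma_f(0^+)$.
\end{lemma}

Part $(i)$ is due to Karamata and part $(ii)$ to de Haan; see
\citet[Sections~1.5 and~3.10]{BGT87}. In the Appendix we prove both by a
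single summation of Stolz--Ces\`aro type. In each part $Ig$ again
satisfies the hypothesis, so the lemma can be applied twice, taking us
from $h$ to $K$ and then to $J$.

\subsection{Regular variation or an atom at the lower end point}

Consider spectral densities with
\begin{equation}
h(\wl+s)\sim s^t\SV(s)\quad\text{as }s\downarrow0,\qquad t>-1,\quad \SV\in R_0(0^+).
\label{eq:rv}
\end{equation}
\citet{HT04} treated the case in which $\wl=m=0$ and $\SV$ has a finite
positive limit.

\begin{proposition}
\label{prop:rv}
Let $x\to\infty$ and $c\downarrow\wl$.

\noindent $(i)$ If $m=0$ and~\eqref{eq:rv} holds, then
\begin{equation}
\log\Pr(Y>y\mid X=x)\sim
-\frac{x\,\eps^{t+2}\SV(\eps)}{(1-\wl)(t+1)(t+2)}
\left[1+\frac{(t+2)\wl}{(x+y)\eps}\right].
\label{eq:rvlog}
\end{equation}

\noindent $(ii)$ If $m>0$, then with no further assumption on $H$,
\begin{equation}
\log\Pr(Y>y\mid X=x)\sim\log(1-\wl m)-(x+y)\eps m .
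\label{eq:atomlog}
\end{equation}
\end{proposition}

\begin{corollary}
\label{cor:rv}
Take $a(x)=\wl x/(1-\wl)$. Limit~\eqref{eq:limit} holds, with $G(z)=0$
for $z<0$, in each of the following cases.

\noindent $(i)$ Suppose that $m=0$, that~\eqref{eq:rv} holds and that,
for $\tau=1/(t+2)$,
\begin{equation}
\SV\{s\SV(s)^{-\tau}\}/\SV(s)\to1\qquad\text{as }s\downarrow0.
\label{eq:slow}
\end{equation}
Then $b(x)=x^{1-\tau}\SV(x^{-\tau})^{-\tau}$ and
\[
G(z)=1-\exp\left\{-\frac{(1-\wl)^{3+2t}z^{t+2}}{(t+1)(t+2)}\right\},\qquad z\ge0.
\]

\noindent $(ii)$ Suppose that $m>0$. Then $b(x)=1$ and
\[
G(z)=1-(1-\wl m)\exp\{-(1-\wl)mz\},\qquad z\ge0.
\]
\end{corollary}

\subsection{The inverted Smith model}

The pairwise distributions of the Smith and Brown--Resnick processes are
those of \citet{HuR89}. With $\Phi$ the standard normal distribution
function and $\lambda>0$, they have
\begin{equation}
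V(1/x,1/y)=x\Phi(p)+y\Phi(\lambda-p),\qquad
p=\frac{\lambda}{2}+\frac1\lambda\log\frac xy .
\label{eq:smith}
\end{equation}

\begin{proposition}
\label{prop:smith}
For model~\eqref{eq:smith}, limit~\eqref{eq:limit} holds with
\[
a(x)=x\exp\left\{-\lambda(2\log x)^{1/2}
+\frac{\lambda\log\log x}{(2\log x)^{1/2}}+\frac{\lambda^2}{2}\right\},
\qquad b(x)=\frac{a(x)}{(\log x)^{1/2}},
\]
and
\[
G(z)=1-\exp\left\{-\frac{\lambda}{(8\pi)^{1/2}}\exp(\sqrt2\,z/\lambda)\right\},
\qquad z\in\mathbb{R}.
\]
For each fixed $z$ the error in~\eqref{eq:limit} is $O\{(\log u)^{-1/2}\}$.
\end{proposition}

This removes a factor $\log\log u$ from the error bound of PT.

\subsection{$\Gamma$-variation at the lower end point}

\begin{proposition}
\label{prop:gamma}
Suppose that $h(\wl+s)\sim g(s)$ as $s\downarrow0$, where
$g\in\Gamma_f(0^+)$. Let $x\to\infty$ and $c\downarrow\wl$.

\noindent $(i)$ If $m=0$, then
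\begin{equation}
\log\Pr(Y>y\mid X=x)\sim-(x+y)f(\eps)^2h(c)
\left[1+\frac{c}{(x+y)f(\eps)}\right].
\label{eq:gammalog}
\end{equation}

\noindent $(ii)$ If $m>0$, then~\eqref{eq:atomlog} holds.
\end{proposition}

\begin{remark}
\label{rem:paths}
PT state~\eqref{eq:rvlog} and~\eqref{eq:gammalog} without the factors in
square brackets, so their formulae hold exactly when these factors tend
to $1$. The factors come from the term $cK(c)$ in~\eqref{eq:twoterm},
which tends to $0$. They therefore tend to $1$ whenever the expression of
PT stays bounded away from $0$, as it does in every application to a
limit law. They cannot be dropped in general: along
$y=\wl x/(1-\wl)+1$, the factor in~\eqref{eq:rvlog} equals
$1+(t+2)\wl/(1-\wl)$.
\end{remark}

The final example of PT has $\wl=m=0$ and
\begin{equation}
h(w)\sim w^\delta\exp(-\kappa w^{-\gamma})\quad\text{as }w\downarrow0,
\qquad \gamma,\kappa>0,\quad\delta\in\mathbb{R}.
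\label{eq:example}
\end{equation}
Put $\mu=\delta+2(1+\gamma)$ and
\[
\omega(x)=\left(\frac{\kappa}{\log x}\right)^{1/\gamma}
\left(1+\frac{\mu\log\log x}{\gamma^2\log x}\right).
\]

\begin{proposition}
\label{prop:example}
If $\wl=m=0$ and~\eqref{eq:example} holds, then limit~\eqref{eq:limit}
holds with
\[
a(x)=\frac{x\,\omega(x)}{1-\omega(x)},\qquad b(x)=x(\log x)^{-1-1/\gamma},
\]
and
\[
G(z)=1-\exp\left\{-\gamma^{-2}\kappa^{(\delta+2)/\gamma}
\exp(\gamma\kappa^{-1/\gamma}z)\right\},\qquad z\in\mathbb{R}.
\]
If $a(x)$ is replaced by $x\omega(x)$, then $G(z)$ is unchanged for
$\gamma<1$, becomes $G(z-\kappa^2)$ for $\gamma=1$, and becomes $0$ for
$\gamma>1$.
\end{proposition}

\begin{remark}
\label{rem:gamma}
PT use the location $x\omega(x)$ for every $\gamma>0$. The discrepancy
arises from replacing $y/(x+y)$ by $y/x$ inside the exponential
in~\eqref{eq:example}, which is harmless only when $\gamma<1$. All values
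of $\gamma$ do occur, since any density on $(0,1)$ that has mass $2$ and
is symmetric about $1/2$ is a spectral density.
\end{remark}

\section{Spatial extensions}
\label{sec:spatial}

When an inverted max-stable process is conditioned on a large value at
one site, Section~\ref{sec:reps} applies to each pair containing that
site. For the classes considered, it gives the norming functions and the
one-dimensional margins of the spatial limit. PT also report, without
proof, a factorisation of the joint limit for the Smith process. That
remark lies outside their five bivariate statements and is not addressed
here.

\section{Appendix}

\subsection{Proof of Lemma~\ref{le:exact}}

Since $\max\{wx,(1-w)y\}=wx+(x+y)(c-w)_+$, equation~\eqref{eq:ims} gives
\begin{equation}
V(1/x,1/y)=x+(x+y)J(c).
\label{eq:VJ}
\end{equation}
As a function of $x$, the same maximum is $1$-Lipschitz with left
derivative $w\mathbf{1}(w>c)$. Hence $V(1/x,1/y)$ is Lipschitz in $x$,
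with left derivative
\begin{equation}
\int_{(c,1]}w\dd H(w)=1-cK(c)+J(c).
\label{eq:deriv}
\end{equation}
Writing $S(y\mid x)$ for the right side of~\eqref{eq:exact}, we obtain
$\Pr(X>x,Y>y)=\int_x^\infty S(y\mid v)e^{-v}\dd v$.
By~\eqref{eq:VJ} and~\eqref{eq:deriv}, $S(y\mid x)$ is right-continuous
in $y$ and decreases from $1$ to $0$. It is therefore a version of the
conditional survivor function.

If $m=0$ and $c\downarrow\wl$, then $0\le cK(c)-J(c)\le cK(c)\to0$, so
\[
-\log S(y\mid x)=(x+y)J(c)+\{cK(c)-J(c)\}\{1+o(1)\}.
\]
As $x+y\to\infty$, this gives~\eqref{eq:twoterm}.

\subsection{Proof of Lemma~\ref{le:int}}

Let $B(s)$ be the claimed equivalent of $Ig(s)$. We first find points
$s'\in(0,s)$ and a constant $q\in(0,1)$ such that, as $s\downarrow0$,
\begin{equation}
B(s')\sim qB(s),\qquad \int_{s'}^sg(v)\dd v\sim(1-q)B(s).
\label{eq:step}
\end{equation}
In case $(i)$ take $s'=s/2$ and $q=2^{-t-1}$. Then~\eqref{eq:step}
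follows from the uniform convergence of $g(vs)/g(s)$ to $v^t$ on
$[1/2,1]$.

In case $(ii)$ take $s'=s-f(s)$ and $q=e^{-1}$. We have
$g\{s'+f(s)\}/g(s')\to e$, whereas $g\{s'+vf(s')\}/g(s')\to e^v$ for each
$v$. Since $g$ is monotone, comparison with $v<1$ and $v>1$ gives
$f(s')\sim f(s)$, and so $B(s')\sim qB(s)$. Monotonicity also justifies
bounded convergence in
\begin{equation}
\frac1{B(s)}\int_s^{s+vf(s)}g(r)\dd r
=\int_0^v\frac{g\{s+rf(s)\}}{g(s)}\dd r\to e^v-1,\qquad v\in\mathbb{R}.
\label{eq:local}
\end{equation}
Taking $v=-1$ completes~\eqref{eq:step}.

Now put $s_0=s$ and $s_{k+1}=s_k'$, with $s$ small. Then $B(s_k)\to0$
geometrically. Also $s_k\downarrow0$; in case $(ii)$ this is because
$g(s_k)\to0$ geometrically and $g$ is positive and non-decreasing. Since
$s_k\le s$, \eqref{eq:step} shows that, uniformly in $k$ as
$s\downarrow0$,
\[
\int_{s_{k+1}}^{s_k}g(v)\dd v=\{B(s_k)-B(s_{k+1})\}\{1+o(1)\}.
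\]
Summing these positive terms gives $Ig(s)\sim B(s)$. In case $(i)$ it
follows that $Ig\in R_{t+1}(0^+)$. In case $(ii)$, \eqref{eq:local} now
reads $Ig\{s+vf(s)\}/Ig(s)\to e^v$.

\subsection{Proof of Propositions~\ref{prop:rv} and~\ref{prop:gamma}}

$(i)$ Asymptotic equivalence of positive functions at $0$ is preserved by
$I$. As $m=0$, two applications of Lemma~\ref{le:int} give, under
regular variation and $\Gamma$-variation respectively,
\begin{align}
K(c)&\sim\frac{\eps^{t+1}\SV(\eps)}{t+1}, &
J(c)&\sim\frac{\eps^{t+2}\SV(\eps)}{(t+1)(t+2)},\nonumber\\
K(c)&\sim f(\eps)h(c), & J(c)&\sim f(\eps)^2h(c).
\label{eq:Jgamma}
\end{align}
Substitution in~\eqref{eq:twoterm} gives~\eqref{eq:rvlog}
and~\eqref{eq:gammalog}. For the former we also use $x+y\sim x/(1-\wl)$
and $c=\wl+\eps$.

\noindent $(ii)$ Here $K(c)\to m$, so $J(c)\sim m\eps$. Take logarithms
in~\eqref{eq:exact}. If $\wl>0$, the two resulting terms are negative and
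equivalent to the two terms in~\eqref{eq:atomlog}. If $\wl=0$, the first
is $O(\eps)$, which is negligible beside $(x+y)\eps m$.

\subsection{Proof of Corollary~\ref{cor:rv}}

For any $\omega\in[0,1)$, the definition of $c$ shows that
\begin{equation}
y=\frac{\omega x}{1-\omega}+bz\quad\Longrightarrow\quad(x+y)(c-\omega)=(1-\omega)bz.
\label{eq:shift}
\end{equation}
We take $\omega=\wl$ and verify~\eqref{eq:kernel}. By~\eqref{eq:exact},
the conditional survivor function equals $1$ for $z<0$ and $1-\wl m$ for
$z=0$, so let $z>0$. In case $(ii)$, insert $(x+y)\eps=(1-\wl)z$
in~\eqref{eq:atomlog}.

In case $(i)$ put $s=x^{-\tau}$, so that $b(x)/x=s\SV(s)^{-\tau}\to0$ and
$b(x)\to\infty$. By~\eqref{eq:shift},
\[
(x+y)\eps\to\infty,\qquad \eps\sim(1-\wl)^2z\,s\SV(s)^{-\tau}.
\]
Uniform convergence and~\eqref{eq:slow} give $\SV(\eps)\sim\SV(s)$. Thus
$x\eps^{t+2}\SV(\eps)\to(1-\wl)^{2t+4}z^{t+2}$, and~\eqref{eq:rvlog}
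gives~\eqref{eq:kernel}.

\subsection{Proof of Proposition~\ref{prop:smith}}

Let $\phi=\Phi'$. Since $y=x\exp(\lambda^2/2-\lambda p)$, we have the
Gaussian shift identity familiar from the Black--Scholes formula,
\[
y\phi(p-\lambda+v)=xe^{\lambda v}\phi(p+v).
\]
With $v=0$ it shows that the derivative of~\eqref{eq:smith} in $x$, which
is the first factor in~\eqref{eq:exact}, equals $\Phi(p)$. Integrating it
over $v>0$ and using~\eqref{eq:VJ} gives
\[
(x+y)J(c)=y\Phi(\lambda-p)-x\Phi(-p)
=x\phi(p)\int_0^\infty(e^{\lambda v}-1)e^{-pv}e^{-v^2/2}\dd v .
\]
Let $p>\lambda$. Without the factor $e^{-v^2/2}$ the integral equals
$\lambda/\{p(p-\lambda)\}$. Since $0\le1-e^{-v^2/2}\le v^2/2$, dropping
that factor changes the integral by at most $(p-\lambda)^{-3}$. Hence
\begin{equation}
(x+y)J(c)=\lambda x\,p^{-2}\phi(p)\{1+O(1/p)\}\qquad\text{as }p\to\infty.
\label{eq:Jsmith}
\end{equation}
Now put $N=\log x$ and $y=a(x)+b(x)z=a(x)(1+zN^{-1/2})$. Then
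\[
p=(2N)^{1/2}-\frac{\log N+\sqrt2\,z/\lambda}{(2N)^{1/2}}+O(N^{-1}),
\quad\text{so}\quad
\frac{p^2}{2}=N-\log N-\frac{\sqrt2\,z}{\lambda}+O(N^{-1/2}).
\]
Therefore~\eqref{eq:Jsmith} equals
$\lambda(8\pi)^{-1/2}\exp(\sqrt2\,z/\lambda)+O(N^{-1/2})$, while
$\Phi(p)=1+O(N^{-1/2})$. This proves~\eqref{eq:kernel} with error
$O\{(\log x)^{-1/2}\}$, and~\eqref{eq:mix} carries the error bound over
to~\eqref{eq:limit}.

\subsection{Proof of Proposition~\ref{prop:example}}

Let $f(w)=w^{1+\gamma}/(\kappa\gamma)$. As $w\downarrow0$ we have
$f(w)=o(w)$ and $\kappa w^{-\gamma}-\kappa\{w+vf(w)\}^{-\gamma}\to v$.
The right side of~\eqref{eq:example} is increasing near $0$, so it
belongs to $\Gamma_f(0^+)$.

Put $N=\log x$ and $y=a(x)+b(x)z$. Then $x+y\sim x$,
and~\eqref{eq:shift} gives $c=\omega(x)+\{z+o(1)\}N^{-1-1/\gamma}$.
Consequently
\[
c\sim(\kappa/N)^{1/\gamma},\qquad
\kappa c^{-\gamma}=N-\frac{\mu}{\gamma}\log N-\gamma\kappa^{-1/\gamma}z+o(1).
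\]
By~\eqref{eq:Jgamma},
\[
(x+y)J(c)\sim\frac{x\,c^{\mu}\exp(-\kappa c^{-\gamma})}{(\kappa\gamma)^2}
\to\gamma^{-2}\kappa^{(\delta+2)/\gamma}\exp(\gamma\kappa^{-1/\gamma}z),
\]
and Lemma~\ref{le:exact} gives~\eqref{eq:kernel}. Finally,
\[
\frac{a(x)-x\omega(x)}{b(x)}\sim\kappa^{2/\gamma}N^{1-1/\gamma},
\]
which tends to $0$, $\kappa^2$ or $\infty$ according as $\gamma<1$,
$\gamma=1$ or $\gamma>1$. The last assertion follows because convergence
to a continuous distribution function is uniform.

\end{document}
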